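\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\title{The Volume Form on the Milnor Fiber of a Resonant Hyperplane Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

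\begin{document}

\begin{abstract}
Let $f$ be an essential indecomposable hyperplane arrangement of degree $d$ in $\CC^n$. For nonresonant $f$, Xie and Yu showed that $-\frac nd$ is a root of $b_f$ by proving a stronger statement: the volume form has a nonzero class in the top cohomology of the Milnor fiber. The root is now known for every $f$, but the class can vanish. We prove that the class is nonzero whenever there is no resonance of order less than an explicit integer $h(f)$, and that this range of orders is optimal. We list all arrangements in $\CC^3$ for which the class vanishes, and show that for $n\geq4$ its vanishing is not combinatorially determined. In every dimension we find the codimension one components of the set of weights for which it vanishes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $R=\CC[x_1,\dots,x_n]$ and let $D$ be its Weyl algebra. For a non-constant $f\in R$, differentiating the symbol $f^s$ by the chain rule makes $R_f[s]f^s$ a module over $D[s]$.

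\begin{defn}
The Bernstein--Sato polynomial $b_f(s)$ is the monic generator of the ideal of all $b\in\CC[s]$ such that $b(s)f^s\in D[s]f^{s+1}$.
\end{defn}

This ideal is nonzero by Bernstein \cite{Ber}, and the roots of $b_f$ are negative rational numbers by Kashiwara \cite{Kas}. Denef and Loeser \cite{DL} conjectured that the poles of the topological zeta function of $f$ are among these roots.

We consider central hyperplane arrangements. Thus $A=\{L_1,\dots,L_r\}$ is a set of pairwise non-proportional linear forms on $\CC^n$, $n\geq2$, and $f=\prod_jL_j^{a_j}$, with $a_j\in\ZZ_{>0}$, has degree $d$. A nonempty subset of a vector space $W$ is \emph{indecomposable in $W$} if it is not contained in $W_1\cup W_2$ for any nontrivial decomposition $W=W_1\oplus W_2$. We call $f$ indecomposable if $A$ is indecomposable in $(\CC^n)^*$; in particular $A$ is then essential. Budur, Musta\c{t}\u{a} and Teitler reduced the conjecture of Denef and Loeser for arrangements to the following $\frac nd$-conjecture.

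\begin{conj}[\cite{BMT}]\label{conj: nd}
If $f$ is indecomposable, then $b_f(-\frac nd)=0$.
\end{conj}

Special cases were obtained by Budur, Saito and Yuzvinsky \cite{BSY}, Walther \cite{Wal17}, Shi and Zuo \cite{SZ}, and Xie and Yu \cite{XY}. The conjecture has since been proved in full by Davis and Yang \cite{DY} and by Wu \cite{Wu}.

The argument of Xie and Yu gives more than the root. Let $F=f^{-1}(1)$ be the Milnor fiber, and let $[\omega_0]\in H^{n-1}(F,\CC)$ be the class of the volume form
\[
\omega_0=\sum_{i=1}^n(-1)^{i-1}x_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n .
\]
By a criterion of Walther \cite[Theorem 4.12]{Wal05}, $[\omega_0]\neq0$ implies $b_f(-\frac nd)=0$.

Let $\cL$ be the set of \emph{dense edges}, that is, of nonzero proper subspaces $W\subset(\CC^n)^*$ such that $A\cap W$ is indecomposable in $W$. For $\epsilon\in\CC^r$ write $|\epsilon|=\sum_j\epsilon_j$ and $\epsilon_W=\sum_{L_j\in W}\epsilon_j$. The \emph{weight vector} $\lambda$ of $f$ is given by $\lambda_j=na_j/d$, so that $|\lambda|=n$. Put
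\[
\ell_W=\dim W-\lambda_W .
\]
We say that $W\in\cL$ is \emph{resonant of order $\ell_W$} if $\ell_W\in\ZZ_{>0}$, and \emph{overweight} if $\ell_W<0$.

\begin{thm}[{\cite[Theorem 1.5 and its proof]{XY}}]\label{thm: XY}
If $f$ is indecomposable and has no resonant edge, then $[\omega_0]\neq0$.
\end{thm}

In this paper we study $[\omega_0]$ when resonant edges are present. The solution of Conjecture \ref{conj: nd} does not decide this question, because the class vanishes for some indecomposable $f$. We show that only resonances of small order can make it vanish.

A subset $\cS\subset\cL$ is \emph{nested} if, for any pairwise incomparable $W_1,\dots,W_t\in\cS$, the sum $W_1+\dots+W_t$ is direct, is a proper subspace, and contains no member of $A$ outside $W_1\cup\dots\cup W_t$. Define
\[
h(f)=\max_{\cS\text{ nested}}\ \sum_{W\in\cS}\bigl(\lceil\lambda_W\rceil-\dim W\bigr).
\]
Subsets of nested sets, including the empty set, are nested. So $h(f)\geq0$, and only overweight edges contribute to the maximum.

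\begin{thm}\label{thm: main}
\begin{enumerate}
\item Let $f$ be an indecomposable central hyperplane arrangement in $\CC^n$. Suppose that
\begin{equation}\label{eqn: R}
\ell_W\notin\{1,2,\dots,h(f)-1\}\quad\text{for all }W\in\cL. \tag{R$'$}
\end{equation}
Then $[\omega_0]\neq0$ in $H^{n-1}(F,\CC)$.
\item No value can be dropped from \eqref{eqn: R}. For all integers $1\leq k<h$ there is an indecomposable $f$ with $h(f)=h$ and $[\omega_0]=0$ that has exactly one resonant edge, of order $k$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (1) contains Theorem \ref{thm: XY}. When $h(f)\leq1$, condition \eqref{eqn: R} is empty and all resonances are allowed. The case $h(f)=0$ is the hypothesis of \cite[Theorem 2(i)]{BSY}, and the reduced arrangements in $\CC^3$ of \cite[Theorem 2(ii)]{BSY} have $h(f)\leq1$.
\end{rmk}

It is natural to ask for a combinatorial condition that is both necessary and sufficient. Such a condition exists exactly when $n\leq3$. For $n=2$ there are no resonant edges, so the class is never zero. The other dimensions are covered by the next theorem.

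\begin{thm}\label{thm: three}
\begin{enumerate}
\item Let $f$ be indecomposable in $\CC^3$. Then $[\omega_0]=0$ if and only if, up to a linear change of coordinates and a constant factor, $f$ is one of the following, with all exponents positive:
\begin{enumerate}
\item[(I)] $x^a(x-z)^b\,g(y,z)$, where $g$ is a binary form divisible by $z$ with at least three distinct linear factors, $a+b=2\deg g$ and $a\neq b$;
\item[(II)] $x^a(x-z)^b\,y^{a'}(y-z)^{b'}z^c(x-y)^{a+b+2c}$, where $a+b=a'+b'$ and $a'\neq b$.
\end{enumerate}
\item For every $n\geq4$ there are two indecomposable arrangements in $\CC^n$, with the same intersection lattice and the same multiplicities, such that $[\omega_0]$ vanishes for exactly one of them. For $n\geq5$ they can be chosen reduced.
\end{enumerate}
\end{thm}

In every dimension there is still an exact answer in codimension one. Fix an indecomposable $A$. Let $\Sigma(A)$ be the Zariski closure, in $\{\lambda\in\CC^r:|\lambda|=n\}$, of the weight vectors of all $f=\prod_jL_j^{a_j}$ with $[\omega_0]=0$. By Theorem \ref{thm: XY}, it lies in the union of the hyperplanes
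\[
\Pi_{W,k}=\{\lambda:\ |\lambda|=n,\ \lambda_W=k\},\qquad W\in\cL,\quad k=1,\dots,\dim W-1 .
\]
For $W\in\cL$ let $W'$ be the span of $A\setminus W$. We call $W$ \emph{special} if
\begin{enumerate}
\item[(a)] $\dim(W\cap W')=1$;
\item[(b)] $A\setminus W$ is decomposable in $W'$;
\item[(c)] either $W\cap W'$ contains a member of $A$, or the image of $A\cap W$ is decomposable in $W/(W\cap W')$.
\end{enumerate}

\begin{thm}\label{thm: weights}
\begin{enumerate}
\item The hyperplane $\Pi_{W,k}$ is contained in $\Sigma(A)$ if and only if $W$ is special. In particular, if the matroid of $A$ is $3$-connected, then $\Sigma(A)$ has codimension at least two.
\item If some $L_j$ lies in no dense edge of dimension at least two, then $\Sigma(A)=\emptyset$.
\end{enumerate}
\end{thm}

Family (II) shows that codimension two occurs for a $3$-connected matroid. The hypothesis in (2) says that one hyperplane is generic with respect to the others. It was used in \cite[Theorem 2(iii)]{BSY} for reduced $f$ with $\gcd(n,d)=1$.

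\begin{rmk}
We use the logarithmic complexes of \cite{XY}, and Lemma \ref{lem: auxiliary} is the argument of Xie and Yu with a free choice of the auxiliary weights. A nonvanishing statement of the same kind underlies \cite{Wu}. What allows us to pass through resonant edges is a bound on Hodge numbers, Proposition \ref{prop: hodge}, combined with Deligne's filtration by pole order. Family (I) contains $xy(x-y)z^2(x-z)^4$, an example of Veys for which $-\frac nd$ is not a pole of the topological zeta function \cite[Appendix]{BSY}. Theorem \ref{thm: weights} uses Gale duality, which was studied for hypergeometric integrals by Mukherjee and Varchenko \cite{MV}.
\end{rmk}

Section \ref{sec: prelim} collects known facts on twisted cohomology and wonderful models. Section \ref{sec: hodge} proves the bound on Hodge numbers. Theorems \ref{thm: main}, \ref{thm: three} and \ref{thm: weights} are proved in \S\ref{sec: main}, \S\ref{sec: three} and \S\ref{sec: weights}.

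\section{Preliminaries}\label{sec: prelim}

In the proofs we allow $A=(L_1,\dots,L_r)$ to be any list of nonzero linear forms spanning $(\CC^n)^*$, possibly with proportional entries. We allow $\lambda\in\RR^r$ to be any vector with $k=|\lambda|\in\ZZ$. Dense, nested and resonant are defined as before.

Put $m=n-1$ and $L^{-\lambda}=\prod_jL_j^{-\lambda_j}$. Let $\widehat U\subset\CC^n$ and $U\subset\PP^m$ be the complements of the arrangement. The formula $\nabla g=L^{\lambda}\,d(L^{-\lambda}g)$ defines a flat connection on $\cO_U(k)$, whose local system we denote by $\LL_\lambda$. By \cite[II.6]{Del70}, the complex of algebraic forms on $U$ with values in $\cO_U(k)$ computes $H^*(U,\LL_\lambda)$. If $k=n$, then $\omega_0$ is such a form, and we write $[\omega_0]_\lambda\in H^m(U,\LL_\lambda)$ for its class.

\begin{lem}\label{lem: translation}
Let $|\lambda|=n$.
\begin{enumerate}
\item If $\lambda$ is the weight vector of $f$, then $[\omega_0]=0$ in $H^m(F,\CC)$ if and only if $[\omega_0]_\lambda=0$.
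\item We have $[\omega_0]_\lambda=0$ if and only if $L^{-\lambda}=\sum_i\partial_i(g_iL^{-\lambda})$ for some $g_i\in\cO(\widehat U)$.
\end{enumerate}
\end{lem}

\begin{proof}
The cyclic cover $F\to U$ identifies $H^m(U,\LL_\lambda)$ with the eigenspace of $H^m(F,\CC)$ containing $[\omega_0]$; see \cite[\S2]{XY}. For (2), apply the K\"unneth formula to $\widehat U\simeq\CC^*\times U$ and to the identity $L^{-\lambda}dx_1\wedge\dots\wedge dx_n=d\log L_1\wedge L^{-\lambda}\omega_0$.
\end{proof}

Let $\pi\colon Y\to\PP^m$ be the wonderful model obtained by blowing up the linear subspaces defined by the dense edges, in order of increasing dimension. Let $H$ be the pull-back of the hyperplane class.

\begin{lem}[{\cite{STV}, \cite[\S\S3--4]{DP}}]\label{lem: wonderful}
The variety $Y$ is smooth and projective, and $E=Y\setminus U=\sum_{W\in\cL}E_W$ is a simple normal crossing divisor. Moreover:
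\begin{enumerate}
\item $\pi^*\{L_j=0\}=\sum_{W\ni L_j}E_W$ and $K_Y+E=\pi^*K_{\PP^m}+\sum_W(\dim W)E_W$.
\item The intersection $E_\cS=\bigcap_{W\in\cS}E_W$ is nonempty if and only if $\cS$ is nested.
\item Let $\cS$ be nested. For $W\in\cS\cup\{(\CC^n)^*\}$, let $W^-$ be the sum of the members of $\cS$ strictly contained in $W$. Let $U_W$ be the projective complement of the arrangement formed by the images in $W/W^-$ of the forms $L_j\in W\setminus W^-$. Then the open stratum $E_\cS^\circ$ of $E_\cS$ is isomorphic to $\prod_WU_W$. For $L_i,L_j\in W\setminus W^-$, the function $L_i/L_j$ restricts to the corresponding ratio on $U_W$.
\end{enumerate}
\end{lem}

We also need the following results from Hodge theory. We write $\sigma^{\geq p}K$ for the subcomplex of a complex $K$ formed by its terms of degree at least $p$.

\begin{lem}[{\cite{Del71}, \cite[Theorems 3.2 and 6.2]{EV}}]\label{lem: EV}
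Let $X$ be a projective manifold, $B$ a simple normal crossing divisor, and $\LL$ a rank one local system of finite order on $X\setminus B$. Let $\V$ be its logarithmic extension with residues in $[0,1)$, and let $K=\Omega^\bullet_X(\log B)\otimes\V$.
\begin{enumerate}
\item The maps $\HH^i(\sigma^{\geq p}K)\to\HH^i(K)=H^i(X\setminus B,\LL)$ are injective. The groups $H^q(X,K^p)$ are the graded pieces of the Hodge filtration. In particular they do not depend on the compactification, and they satisfy the K\"unneth formula.
\item If $X\setminus B$ is affine and no residue is zero, then $H^q(X,K^p)=0$ for $p+q\neq\dim X$.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Lemma 4.1]{XY}}]\label{lem: epsilon}
If $A$ is indecomposable, there is $\epsilon^0\in\QQ_{>0}^r$ with $|\epsilon^0|=n$ and $\epsilon^0_W<\dim W$ for all $W\in\cL$.
\end{lem}

\section{The logarithmic complexes and their Hodge numbers}\label{sec: hodge}

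For a map $\mu\colon\cL\to\ZZ$ put
\[
\V_\mu=\cO_Y\Bigl(kH-\sum_{W\in\cL}\mu(W)E_W\Bigr),\qquad K(\mu)=\bigl(\Omega_Y^\bullet(\log E)\otimes\V_\mu,\nabla\bigr).
\]
By Lemma \ref{lem: wonderful}(1), $\nabla$ has logarithmic poles on $\V_\mu$, with residue $\mu(W)-\lambda_W$ along $E_W$. For $\epsilon\in\RR^r$ we write $\lceil\epsilon\rceil$ for the map $W\mapsto\lceil\epsilon_W\rceil$. Thus $\V_{\lceil\lambda\rceil}$ is the extension of $\LL_\lambda$ with residues in $[0,1)$.

\begin{lem}[{\cite[\S2]{EV}}]\label{lem: lattice}
If $\mu(W)\neq\lambda_W$, then the inclusion $K(\mu)(-E_W)\subset K(\mu)$ is a quasi-isomorphism. Consequently, if $\mu(W)-\lambda_W\notin\ZZ_{>0}$ for all $W\in\cL$, then restriction to $U$ gives $\HH^*(K(\mu))\simeq H^*(U,\LL_\lambda)$.
\end{lem}

The goal of this section is the following proposition. The arrangement need not be indecomposable here.

\begin{prop}\label{prop: hodge}
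Let $\lambda\in\QQ^r_{>0}$ with $|\lambda|=k\in\ZZ$, and put $\mathcal F^p_\lambda=\Omega^p_Y(\log E)\otimes\V_{\lceil\lambda\rceil}$. The following hold for every $p$.
\begin{enumerate}
\item $H^q(Y,\mathcal F^p_\lambda)=0$ for $q<n-k$.
\item Let $\mathcal B\subset\cL$ be a nonempty set of edges with $\lambda_W\in\ZZ$, and let $E'=\sum_{W\in\mathcal B}E_W$. Then $H^q(E',\mathcal F^p_\lambda|_{E'})=0$ if $q<n-k$ or if $q<\min_{W\in\mathcal B}(\dim W-\lambda_W)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ there is nothing to prove, since $k\geq1$ and $\cL=\emptyset$.

We first deduce (2) from (1) in smaller dimensions. The sheaf $\cO_{E'}$ has a right resolution by direct sums of the sheaves $\cO_{E_\cS}$, with $\cS\subset\mathcal B$ nonempty and nested. So it suffices to prove the vanishing on each such $E_\cS$. Put $B=E_\cS\setminus E_\cS^\circ$. The residue sequence
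\[
0\longrightarrow\Omega^1_{E_\cS}(\log B)\longrightarrow\Omega^1_Y(\log E)|_{E_\cS}\longrightarrow\cO_{E_\cS}^{\oplus\cS}\longrightarrow0
\]
reduces the problem to the groups
\begin{equation}\label{eqn: stratum}
H^q\bigl(E_\cS,\Omega^{i}_{E_\cS}(\log B)\otimes\V_{\lceil\lambda\rceil}\bigr),\qquad i\geq0 .
\end{equation}

In the notation of Lemma \ref{lem: wonderful}(3), put $n_W=\dim W/W^-$ and $k_W=\sum_{L_j\in W\setminus W^-}\lambda_j$. Then $n_W<n$, each $k_W$ is a positive integer, $\sum n_W=n$ and $\sum k_W=k$. The residues of $\nabla$ along the $E_W$ with $W\in\cS$ are zero. Hence $\nabla$ induces a logarithmic connection on $\V_{\lceil\lambda\rceil}|_{E_\cS}$, with residues in $[0,1)$. By Lemma \ref{lem: wonderful}(3), its local system is the external product of the local systems on the $U_W$ defined by the weights $\lambda_j$, $L_j\in W\setminus W^-$.

By Lemma \ref{lem: EV}(1) and the induction hypothesis, the group \eqref{eqn: stratum} can be nonzero only if
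\[
q\geq\sum_W\max(n_W-k_W,0).
\]
This sum is at least $n-k$. It is also at least $\dim W-\lambda_W$ for a minimal member $W$ of $\cS$. This proves (2).

Now fix $q<n-k$. We claim that $\dim H^q(Y,\mathcal F^p_\lambda)$ is the same for all $\lambda\in\QQ^r_{>0}$ with $|\lambda|=k$. If $\lambda'$ is sufficiently close to $\lambda$, then $\mathcal F^p_{\lambda'}=\mathcal F^p_\lambda(-E')$, where $E'$ is the sum of the $E_W$ with $\lambda_W\in\ZZ$ and $\lambda'_W>\lambda_W$. By (2), the outer terms of the exact sequence
\[
H^{q-1}(\mathcal F^p_\lambda|_{E'})\longrightarrow H^q(\mathcal F^p_{\lambda'})\longrightarrow H^q(\mathcal F^p_\lambda)\longrightarrow H^q(\mathcal F^p_\lambda|_{E'})
\]
vanish. Along a segment with rational end points, $\lceil\lambda\rceil$ changes only at finitely many points, all rational. The claim follows.

It remains to prove (1) for one weight vector. Take $\lambda_2,\dots,\lambda_r$ with sum less than $1$. Then no $\lambda_W$ is an integer. Moreover $\lceil\lambda_W\rceil$ equals $k$ if $L_1\in W$, and equals $1$ otherwise. Since $H\sim\sum_{W\ni L_1}E_W$, we obtain
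\[
\mathcal F^p_\lambda\simeq\Omega^p_Y(\log E)(-E''),\qquad E''=\sum_{W\not\ni L_1}E_W .
\]
So $H^q(Y,\mathcal F^p_\lambda)$ is the $p$-th graded piece of the Hodge filtration on $H^{p+q}(Y',E''\cap Y')$, where $Y'=\pi^{-1}\{L_1\neq0\}$. The map $\pi$ is proper and is an isomorphism over $U$. This group is therefore $H^{p+q}(\CC^m,Z)$, where $\CC^m=\{L_1\neq0\}$ and $Z=\CC^m\setminus U$ is a union of affine hyperplanes.

All nonempty intersections of these hyperplanes are affine spaces. By Mayer--Vietoris, $H^*(\CC^m,Z)$ is of type $(0,0)$, so $H^q(Y,\mathcal F^p_\lambda)=0$ for $p\neq0$. For $p=0$ it vanishes unless $q=m$, by Lemma \ref{lem: EV}(2). As $q<n-k\leq m$, this proves (1).
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

From now on $|\lambda|=n$. By Lemma \ref{lem: wonderful}(1), $\omega_0$ is a global section of the top term of $K(\mu)$ whenever $\mu(W)\leq\dim W$ for all $W$. We begin with two lemmas. The first is the argument of \cite[\S4]{XY}.

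\begin{lem}\label{lem: auxiliary}
Let $\epsilon\in\RR^r$ with $|\epsilon|=n$.
\begin{enumerate}
\item If $\epsilon_W<\mu(W)\leq\dim W$ for all $W\in\cL$, then $\omega_0$ has a nonzero class in $\HH^m(K(\mu))$.
\item If $\epsilon_W<\dim W$ for all $W\in\cL$, and $\epsilon_W<\lambda_W$ for all resonant $W$, then $[\omega_0]_\lambda\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After a small perturbation, $\epsilon$ is rational and no $\epsilon_W$ is an integer. We have $K(\mu)\subset K(\lceil\epsilon\rceil)$. Lemma \ref{lem: EV}(2), applied to $\LL_\epsilon$, gives $H^q(Y,\Omega^p_Y(\log E)\otimes\V_{\lceil\epsilon\rceil})=0$ for $p+q=m-1$. Hence the global sections of the top term of $K(\lceil\epsilon\rceil)$ inject into $\HH^m(K(\lceil\epsilon\rceil))$.

(2) Take $\mu(W)=\lambda_W$ for resonant $W$ and $\mu(W)=\dim W$ otherwise. Then apply (1) and Lemma \ref{lem: lattice}.
\end{proof}

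The second lemma is a version of \cite[II.3.13]{Del70} in which higher order poles are allowed along only a part of the boundary. Write $E=E^++E^-$, where each component of $E$ belongs to one of the two summands. Let $P^p\subset K(\mu)(*E^-)$ be the subcomplex whose term of degree $i$ is
\[
\sum_{b}\Omega^i_Y(\log E^+)\otimes\V_\mu\Bigl(E^-+\sum_{E_W\subset E^-}b_WE_W\Bigr).
\]
Here the sum is over the vectors $b$ of nonnegative integers with $\sum_Wb_W\leq i-p$.

\begin{lem}\label{lem: pole order}
If the residues of $\V_\mu$ along $E^-$ lie in $[0,1)$, then the inclusion $\sigma^{\geq p}K(\mu)\subset P^p$ induces isomorphisms on hypercohomology for every $p\in\ZZ$.
\end{lem}

\begin{proof}
Both complexes have coherent terms, so by GAGA it is enough to check that the inclusion is a quasi-isomorphism on analytic stalks. Choose local coordinates adapted to $E$ with $E^-=\{z_1\cdots z_t=0\}$. Choose a frame of $\V_\mu$ in which $\nabla=d+\sum_j\rho_j\,d\log z_j$ with constants $\rho_j$.

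Let $\beta$ be a wedge product of $i$ of the standard generators of $\Omega^1_Y(\log E)$. Put $e_j=1$ if $d\log z_j$ occurs in $\beta$, and $e_j=0$ otherwise. A form lies in $P^p$ if and only if each of its monomials $z^{-c}\beta$ satisfies
\begin{equation}\label{eqn: monomial}
\sum_{j\leq t}\max(c_j-1+e_j,0)\leq i-p .
\end{equation}
The differential preserves the exponents of $z_1,\dots,z_t$. So the stalk of $P^p$ is the direct sum of the stalk of $\sigma^{\geq p}K(\mu)$ and finitely many subcomplexes $C_{j,a}$, with $j\leq t$ and $a\geq1$. The subcomplex $C_{j,a}$ is defined by $c_1,\dots,c_{j-1}\leq0$ and $c_j=a$.

Let $\iota$ be contraction with $z_j\partial/\partial z_j$. On a monomial of $C_{j,a}$ it either gives zero or lowers both sides of \eqref{eqn: monomial} by one. So $\iota$ preserves $C_{j,a}$. On this subcomplex $\nabla\iota+\iota\nabla=\rho_j-a\neq0$, and hence $C_{j,a}$ is acyclic.
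\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(1)]
Put $h=h(f)$ and $p=m-h$. Let $E^-$ be the sum of the $E_W$ with $W$ overweight, and $E'$ the sum of those with $W$ resonant. Define $\mu(W)=\lambda_W+1$ if $W$ is resonant, and $\mu(W)=\lceil\lambda_W\rceil$ otherwise. Thus
\[
K(\mu)=K(\lceil\lambda\rceil)(-E').
\]
If $\ell_W>0$, then $\lambda_W<\mu(W)\leq\dim W$. If $\ell_W=0$, then $\mu(W)=\dim W$.

Write $K(\dim)$ for the complex attached to $W\mapsto\dim W$. The inclusion $K(\dim)\subset K(\mu)(*E^-)$ is obtained by lowering the coefficients one unit at a time. The new coefficient at each step is greater than $\lambda_W$ if $\ell_W>0$, and smaller than $\lambda_W$ if $\ell_W<0$. So this inclusion is a quasi-isomorphism by Lemma \ref{lem: lattice}. By Lemmas \ref{lem: epsilon} and \ref{lem: auxiliary}(1), $\omega_0$ has a nonzero class in $\HH^m(K(\dim))$, and hence in $\HH^m(K(\mu)(*E^-))$.

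As a section of $\Omega^m_Y(\log E)\otimes\V_\mu$, the form $\omega_0$ has a pole of order $\lceil\lambda_W\rceil-\dim W$ along each $E_W\subset E^-$, and no other poles. By Lemma \ref{lem: wonderful}(2), these orders add up to at most $h$ at every point of $Y$. So $\omega_0$ is a section of the top term of $P^p$. By the previous paragraph and Lemma \ref{lem: pole order}, it defines a nonzero element of
\[
\HH^m(P^p)\simeq\HH^m(\sigma^{\geq p}K(\mu)).
\]
The class $[\omega_0]_\lambda$ is the image of this element under restriction to $U$, which is the composition
\[
\HH^m(\sigma^{\geq p}K(\mu))\longrightarrow\HH^m(\sigma^{\geq p}K(\lceil\lambda\rceil))\longrightarrow H^m(U,\LL_\lambda).
\]

The second map is injective by Lemma \ref{lem: EV}(1). The kernel of the first is a quotient of $\HH^{m-1}(\sigma^{\geq p}K(\lceil\lambda\rceil)|_{E'})$. This group has a filtration whose graded pieces are subquotients of
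\[
H^q\bigl(E',\mathcal F_\lambda^{m-1-q}|_{E'}\bigr),\qquad q\leq h-1 .
\]
By \eqref{eqn: R}, every resonant edge has $\ell_W\geq h$. So these groups vanish by Proposition \ref{prop: hodge}(2), and the first map is injective too. Hence $[\omega_0]_\lambda\neq0$, and we conclude by Lemma \ref{lem: translation}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(2)]
Let $n=h+1$, with coordinates $x,u,y_1,\dots,y_{h-1}$. Put $y_h=u+y_1+\dots+y_{h-1}$ and $t=h-k-1$. Consider the following forms and weights:
\[
\begin{array}{c|cccc}
\text{form}&x&x-\zeta u\ \ (\zeta^k=1)&y_1,\dots,y_t&u,\ y_{t+1},\dots,y_h\\[2pt] \hline
\rule{0pt}{14pt}\text{weight}&\frac32&1-\frac1{2k}&1+\frac1{h+1}&\frac1{h+1}
\end{array}
\]
The weights are positive rational numbers with sum $n$, so they form the weight vector of an arrangement $f$. The forms in $W_1=\langle x,u\rangle$ are indecomposable in $W_1$, those in $W_2=\langle u,y_1,\dots,y_{h-1}\rangle$ are indecomposable in $W_2$, and the two sets share $u$. So $f$ is indecomposable.

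A linear relation among the forms that involves one of $y_1,\dots,y_h$ involves all of them. Hence $W_1$ and $W_2$ are the only dense edges of dimension at least two. We have $\ell_{W_2}=k$ and $\ell_{W_1}=1-k-\frac1{h+1}$, so $W_2$ is the only resonant edge. The overweight edges are $\langle x\rangle,W_1,\langle y_1\rangle,\dots,\langle y_t\rangle$. They form a nested set because $t\leq h-2$. Thus $h(f)=1+k+t=h$.

In the chart $u=1$, the space $U$ is a product, and $L^{-\lambda}\omega_0$ is the wedge product of a top form in $y_1,\dots,y_{h-1}$ with
\[
x^{-\frac32}(x^k-1)^{\frac1{2k}-1}dx=d\Bigl(2x^{-\frac12}(x^k-1)^{\frac1{2k}}\Bigr).
\]
Therefore $[\omega_0]=0$.
\end{proof}

\section{Proof of Theorem \ref{thm: three}}\label{sec: three}

\begin{proof}[Proof of Theorem \ref{thm: three}(1)]
In the chart $z=1$ we have $L^{-\lambda}\omega_0=\Phi\,dx\wedge dy$, with $\Phi=f(x,y,1)^{-3/d}$. For (I) and (II) respectively, a direct computation gives
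\begin{align*}
\partial_x\bigl(x(x-1)\Phi\bigr)&=\tfrac{3}{2d}(a-b)\,\Phi,\\
\partial_x\bigl(x(x-1)\Phi\bigr)+\partial_y\bigl(y(y-1)\Phi\bigr)&=\tfrac3d(a'-b)\,\Phi .
\end{align*}
So $[\omega_0]=0$ in both cases.

Conversely, assume $[\omega_0]=0$, and view $A$ as a set of lines in $\PP^2$. The dense edges are the lines and the \emph{multiple points}, that is, the points on at least three lines. The resonant edges are the multiple points of weight $1$.

We write vectors $\epsilon\in\RR^r$ as linear combinations of lines. Call $\epsilon$ \emph{admissible} if $|\epsilon|>3$, if $\epsilon_W\leq1$ for all lines and resonant points, and if $\epsilon_W\leq2$ for all other multiple points. For such an $\epsilon$, the vector $3\epsilon/|\epsilon|$ satisfies the hypothesis of Lemma \ref{lem: auxiliary}(2). So no admissible vector exists.

By Theorem \ref{thm: main}, there is a resonant point $q$, and $h(f)\geq2$. The lines missing $q$ have total weight $2$. So at most one line is overweight, and its weight is at most $2$. Every point has weight less than $3$. A nested set contains at most one point, and this point lies on all the lines of the set. Hence $h(f)\geq2$ forces a line $s_0$ of weight greater than $1$ and a multiple point $p\in s_0$ of weight greater than $2$. Put $G=A\setminus\{s_0\}$, and let $\lambda(G)$ be its total weight. Then
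\begin{equation}\label{eqn: light}
\lambda(G)<2,\quad\text{and the lines missing $p$ have total weight less than }1 .
\end{equation}

No resonant point lies on $s_0$. By \eqref{eqn: light}, the line $s_1=pq$ belongs to $G$. Choose another line $s_2\in G$ through $p$, and two lines $t_1,t_2\in G\setminus\{s_1\}$ through $q$. Let $G'$ be the set of lines of $G$ missing $q$; it contains $s_2$.

\emph{Case 1: all lines of $G'$ pass through $p$.} The only multiple points are $p$ and $q$. If $G'$ contained a second line $s_3$, then $s_0+s_2+s_3+t_1+t_2-s_1$ would be admissible. So $G'=\{s_2\}$. The weights of $s_0$ and $s_2$ are different and have sum $2$. Thus $f$ is of type (I).

\emph{Case 2: the lines of $G'$ have a common point $q'$, and we are not in Case 1.} Choose $t'\in G'$ missing $p$. Then $q'=s_2\cap t'\notin s_0$, and every multiple point outside $s_0$ is $q$ or $q'$. If $q'$ were not resonant, Lemma \ref{lem: auxiliary}(2) would apply to $\frac12(\epsilon^0+s_0+s_2+t')$, because $s_0,s_2,t'$ are not concurrent and miss $q$. So $q'$ is resonant. Since $\lambda(G)<2$, the line $t_0=qq'$ belongs to $G$. It misses $p$.

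Let $X$ and $X'$ be the sets of points where $s_0$ meets the lines of $G\setminus\{t_0\}$ through $q$ and through $q'$, respectively. Each contains $p$ and at least one other point. If there were distinct points $v\in X\setminus\{p\}$ and $v'\in X'\setminus\{p\}$, then
\[
s_0+qv+q'v'+\tfrac12(s_1+s_2-t_0)
\]
would be admissible. So $X=X'=\{p,p'\}$, and $A$ consists of the six lines joining $q,q',p,p'$. Place these points at $[0:1:0]$, $[1:0:0]$, $[0:0:1]$ and $[1:1:1]$. The conditions $\lambda_q=\lambda_{q'}=1$ and $\lambda_p>2$ then say that $f$ is of type (II), with $a'>b$.

\emph{Case 3: the lines of $G'$ have no common point.} Choose three non-concurrent lines of $G'$, one of which is $s_2$. Together with $s_1,t_1,t_2$ they form a set $G_0$ of six lines. No four of them are concurrent, and $G_0$ is not contained in the union of two pencils. Let $\cT$ be the set of points on three lines of $G_0$ that are resonant or lie on $s_0$.

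The vector $s_0+\frac13\sum_{g\in G_0}g$ has sum $3$. It satisfies all the upper bounds for admissibility, with equality only at $s_0$ and at the points of $\cT$. No perturbation of its coefficients on $G_0$ is admissible. So Farkas' lemma gives numbers $c_v\geq0$, $v\in\cT$, with
\[
\sum_{v\in\cT\cap g}c_v=1\quad\text{for all }g\in G_0 .
\]
Summing over $G_0$ gives $\sum_vc_v=2$. Any two points of $\cT$ are joined by a line of $G_0$, since otherwise their pencils would cover $G_0$. Summing over the three lines through $v$ therefore gives $3=3c_v+(2-c_v)$, so $c_v=\frac12$. Thus $\cT$ consists of four points, no three collinear, and $G_0$ consists of the six lines joining them.

If all four points are resonant, then $4\leq2\lambda(G)$, against \eqref{eqn: light}. Otherwise exactly one of them, say $v$, lies on $s_0$, and the others are the resonant vertices of a triangle. The point $p\in s_0$ lies on two lines of $G_0$. If $p\neq v$, both are sides of the triangle, so $p$ is a vertex, which is impossible. Hence $p=v$, and the three sides miss $p$. Adding the weights of the three vertices and using \eqref{eqn: light}, we get $3<\lambda(G)+1<3$. So Case 3 does not occur.
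\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: three}(2)]
For $c\neq0,1$ consider the arrangement
\[
f_c=x^{10}(x-u)(x-cu)\,uyz(u+y+z)
\]
in $\CC^4$. It is indecomposable, its intersection lattice does not depend on $c$, and $\frac nd=\frac14$. Put $Q=(x-1)(x-c)$. In the chart $u=1$, the space $U$ is a product, and $L^{-\lambda}\omega_0=\pm\,\omega_1\wedge\omega_2$ with
\[
\omega_1=x^{-\frac52}Q^{-\frac14}dx,\qquad\omega_2=\bigl(yz(1+y+z)\bigr)^{-\frac14}dy\wedge dz .
\]
The class of $\omega_2$ is nonzero, by Theorem \ref{thm: XY} applied to $u^9yz(u+y+z)$.

The exponents of $\omega_1$ at $0,1,c$ are not integers. So a twisted primitive of $\omega_1$ must have the form $g\,x^{-3/2}Q^{3/4}$, where $g$ is a polynomial satisfying
\[
xQ\,g'+\bigl(\tfrac34(1+c)x-\tfrac32c\bigr)g=1 .
\]
If $g$ is not constant, the left side has degree $\deg g+2$. Hence a solution exists if and only if $c=-1$. By the K\"unneth formula, $[\omega_0]=0$ if and only if $c=-1$.

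For $n\geq5$, replace $x^{10}$ by $x(x^{13}-w^{13})$, and multiply by $\prod_{i=1}^{n-5}(y^4-v_i^4)$, where $w$ and the $v_i$ are new variables. The result is reduced and still has $\frac nd=\frac14$. Its matroid is an iterated parallel connection of connected uniform matroids, so it is connected and independent of $c$.

In the coordinates $w/x$ and $v_i/y$, the space $U$ is again a product. The form acquires new factors $(1-t^N)^{-1/4}dt$, with $N=13$ or $N=4$. Such a factor has weight $\frac14$ at $N$ points of $\PP^1$ and weight $2-\frac N4$ at infinity. No point is resonant, so its class is nonzero by Lemmas \ref{lem: epsilon} and \ref{lem: auxiliary}(2). Again $[\omega_0]=0$ if and only if $c=-1$.
\end{proof}

\section{Proof of Theorem \ref{thm: weights}}\label{sec: weights}

Let $A$ be an indecomposable list; equivalently, its matroid $M$ is connected. Identify $\CC^n$ with a subspace $V\subset\CC^r$ by means of $(L_1,\dots,L_r)$, and let $V^\perp=\{c\in\CC^r:\sum_jc_jL_j=0\}$. The \emph{Gale dual} $A^*$ is the list of the $r$ coordinate functions on $V^\perp$. It represents the dual matroid $M^*$, so it is again indecomposable. We give it the weights $\lambda_j^*=1-\lambda_j$, whose sum is $r-n=\dim V^\perp$. We refer to \cite{Oxl} for the facts on matroids used below.

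\begin{lem}\label{lem: Gale}
If all $\lambda_j$ are positive and $[\omega_0]_\lambda=0$ for $A$, then $[\omega_0]_{\lambda^*}=0$ for $A^*$.
\end{lem}

\begin{proof}
Let $D_r$ be the Weyl algebra in $t_1,\dots,t_r$. Let $I_\lambda$ be the left ideal generated by the $t_j\partial_j+\lambda_j$. Let $J_V$ be the right ideal generated by the $\sum_jc_jt_j$ with $c\in V^\perp$ and the $\sum_jv_j\partial_j$ with $v\in V$. For $N_\lambda=\CC[t_1^{\pm1},\dots,t_r^{\pm1}]t^{-\lambda}$ we have
\[
N_\lambda/J_VN_\lambda=\cO(\widehat U)L^{-\lambda}\Big/\sum_i\frac{\partial}{\partial x_i}\bigl(\cO(\widehat U)L^{-\lambda}\bigr).
\]
By Lemma \ref{lem: translation}(2), $[\omega_0]_\lambda=0$ if and only if $t^{-\lambda}\in J_VN_\lambda$. This holds for weights of any sign.

As no $\lambda_j$ is a nonpositive integer, $1\mapsto t^{-\lambda}$ gives $D_r/I_\lambda\simeq N_\lambda$. So the hypothesis says that $1\in J_V+I_\lambda$. The automorphism $t_j\mapsto\partial_j$, $\partial_j\mapsto-t_j$ sends $J_V$ to $J_{V^\perp}$ and $I_\lambda$ to $I_{\lambda^*}$. Hence $1\in J_{V^\perp}+I_{\lambda^*}$, which gives $t^{-\lambda^*}\in J_{V^\perp}N_{\lambda^*}$.
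\end{proof}

Fix a countable subfield $\FF\subset\CC$ over which $A$ is defined. A point of an affine space defined over $\QQ$ is called \emph{generic} if it lies on no proper subvariety defined over $\FF$.

\begin{lem}\label{lem: generic}
Let $\{1,\dots,r\}=I\sqcup J$ with $I,J$ nonempty. Let $W$ and $W'$ be the spans of $(L_j)_{j\in I}$ and $(L_j)_{j\in J}$. Assume that the first list is indecomposable in $W$. Assume also that the second is indecomposable in $W'$, or that $\dim(W\cap W')\geq2$. Let $k\in\ZZ$. Then $[\omega_0]_\lambda\neq0$ for every generic real point $\lambda$ of $\Pi=\{|\lambda|=n,\ \sum_{j\in I}\lambda_j=k\}$.
\end{lem}

\begin{proof}
Let $\Pi_0$ be the direction space of $\Pi$. For $c\in\Pi_0$ put $\alpha_c=\sum_jc_j\,d\log L_j$. We first show that some $\alpha_c$ has a nondegenerate zero on $U$. We use a known argument on degenerate Gauss maps; compare \cite{Wei} for abelian varieties.

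Consider the torus $T=(\CC^*)^I/\CC^*\times(\CC^*)^J/\CC^*$, whose cotangent bundle is $T\times\Pi_0$. Let $\psi\colon U\to T$ be given by the $L_j$. Since $A$ is indecomposable, there is a nonzero $u\in W\cap W'$. All the functions $L_j/u$ can be recovered from $\psi$, so $\psi$ embeds $U_0=U\setminus\{u=0\}$. The conormal bundle of $\psi(U_0)$ is the Lagrangian subvariety
\[
\Lambda=\{(x,c)\in U_0\times\Pi_0:\alpha_c(x)=0\}.
\]
The projection $\Lambda\to\Pi_0$ is \'etale at $(x,c)$ exactly when $x$ is a nondegenerate zero of $\alpha_c$.

Suppose that it is nowhere \'etale. Then the closure $C$ of its image is a proper subvariety of $\Pi_0$. As $\Lambda$ is Lagrangian, the tangent space to the fiber through a general point $(x,c)$ is the annihilator of the tangent space of $C$ at $c$. In particular it is constant along that fiber. The components of a general fiber are algebraic, so they are open in cosets of a subtorus of positive dimension. This subtorus does not depend on $c$, since there are only countably many subtori. Hence the closure of $\psi(U)$ is invariant under a nontrivial one-parameter subgroup of $T$, given by integers $(v_j)$.

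Projecting to the two factors of $T$, we obtain endomorphisms $\xi$ of $W$ and $\xi'$ of $W'$ that multiply $L_j$ by $v_j$, for $j\in I$ and $j\in J$ respectively. By indecomposability $\xi$ is a scalar, so the subgroup acts trivially on the first factor. If the second list is indecomposable, then $\xi'$ is a scalar too.

Otherwise, let $u,u'\in W\cap W'$ be independent. The ratio $u/u'$ can be computed on either factor, so it is invariant. This means $\xi'(u)u'=u\,\xi'(u')$, and so $\xi'$ acts on $W\cap W'$ as a scalar. Extending $\xi'$ by this scalar on $W$ gives an endomorphism of $(\CC^n)^*$ having every $L_j$ as an eigenvector. Since $A$ is indecomposable, $\xi'$ is again a scalar. In both cases the subgroup of $T$ is trivial, a contradiction.

So there are $c\in\Pi_0$ and local analytic coordinates $z$ on $U$ with $\alpha_c=\sum_iz_i\,dz_i$. Suppose that $[\omega_0]_\lambda=0$ at a generic point. The equation $\omega_0=\nabla\eta$ is linear in $\eta$, so it has a solution over $\FF(\lambda)\simeq\FF(\Pi)$. Restrict this solution to a line $\lambda^0+c/\hbar$ on which its denominators do not vanish identically. Write $L^{-\lambda^0}\omega_0=g\,dz_1\wedge\dots\wedge dz_m$, so that $g(0)\neq0$. We obtain
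\[
g=\sum_i\Bigl(\frac{\partial}{\partial z_i}-\frac{z_i}{\hbar}\Bigr)g_i,\qquad g_i\in\CC[[z]]((\hbar)).
\]
Consider the formal Gaussian integral $\varphi\mapsto(e^{\hbar\Delta/2}\varphi)(0)$, where $\Delta=\sum_i\partial^2/\partial z_i^2$. It annihilates the right side and sends $g$ to $g(0)+O(\hbar)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: weights}(1)]
Put $\Pi=\Pi_{W,k}$. Let $I$ and $J$ be the index sets of $A\cap W$ and $A\setminus W$.

Suppose first that $W$ is not special, and let $\lambda\in\Pi$ be a generic point with positive real entries. If (a) or (b) fails, then $[\omega_0]_\lambda\neq0$ by Lemma \ref{lem: generic}.

Assume that (a) and (b) hold and (c) fails, and let $u$ span $W\cap W'$. The failure of (c) says that the contraction $M/J$ is connected. The set $(A\setminus W)\cup\{u\}$ is indecomposable in $W'$, since a decomposition of it would give one of $A$. By (b), deleting $u$ disconnects its matroid. By Tutte's theorem \cite[Theorem 4.3.1]{Oxl}, contracting $u$ does not, so $M/I$ is connected. Hence $M^*|I=(M/J)^*$ and $M^*|J=(M/I)^*$ are both connected. Lemma \ref{lem: generic} applies to $A^*$ and $\lambda^*$, and Lemma \ref{lem: Gale} gives $[\omega_0]_\lambda\neq0$ again.

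We now pass from generic weights to rational ones. The complexes $K(0)$, for $\lambda\in\Pi$, have the same terms, and their differentials are polynomial in $\lambda$. Their \v{C}ech complexes form a bounded complex of free $\CC[\Pi]$-modules with finitely generated cohomology. By generic freeness, there is a dense Zariski open subset of $\Pi$ on which the class of $\omega_0$ in $\HH^m(K(0))$ is either always zero or never zero. For positive $\lambda$ this class is $[\omega_0]_\lambda$, by Lemma \ref{lem: lattice}. The open subset contains positive generic points, so the class is never zero on it. As all weight vectors with $[\omega_0]=0$ lie on finitely many hyperplanes, it follows that $\Pi\not\subset\Sigma(A)$.

Suppose next that $W$ is special. Write $W'=W_1\oplus W_2$ nontrivially, with $A\setminus W\subset W_1\cup W_2$. Let $u=u_1+u_2$, with $u_i\in W_i$, span $W\cap W'$, and put $z=u_1/u$. There is a rational vector field $\theta$ on $\CC^n$ such that $\theta(L)=L$ for $L\in W_1$, $\theta(L)=0$ for $L\in W_2$, and $\theta(L)=zL$ for $L\in W$. It satisfies $\theta(z)=z(1-z)$ and $\operatorname{div}\theta=\dim W_1+(\dim W-1)z$. Put
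\[
e=\dim W_1-\sum_{j\in J,\ L_j\in W_1}\lambda_j,\qquad N=\dim W-1-k\geq0 .
\]
For $\lambda\in\Pi$ we get
\[
\operatorname{div}\bigl(z^iL^{-\lambda}\theta\bigr)=\bigl((e+i)z^i+(N-i)z^{i+1}\bigr)L^{-\lambda},\qquad i=0,\dots,N .
\]
If $e\notin\ZZ$, this triangular system expresses $L^{-\lambda}$ as a divergence. So $L^{-\lambda}dx_1\wedge\dots\wedge dx_n$ is exact on $\widehat U\setminus Z$, where $Z=\widehat U\cap\{u=0\}$.

If a multiple of $u$ belongs to $A$, then $Z$ is empty. Otherwise, by (c), the image of $A\cap W$ lies in $C_1\cup C_2$ for a nontrivial decomposition $W/\CC u=C_1\oplus C_2$. The space of linear forms on $\{u=0\}$ is $C_1\oplus C_2\oplus W'/\CC u$, so scaling $C_1$ splits off a factor $\CC^*$ from $Z$. The monodromy along this factor is nontrivial if the total weight $e'$ of the forms mapping to $C_1$ is not an integer. In that case the twisted cohomology of $Z$ vanishes. By the Gysin sequence, restriction from $\widehat U$ to $\widehat U\setminus Z$ is then injective on twisted cohomology.

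The functions $e$ and $e'$ are not constant on $\Pi$. By Lemma \ref{lem: translation}(2), $[\omega_0]_\lambda=0$ for all positive rational $\lambda\in\Pi$ outside finitely many hyperplanes of $\Pi$. Hence $\Pi\subset\Sigma(A)$.

Finally, if $W$ is special and $\dim W\geq2$, then $(I,J)$ is a $2$-separation of $M$ by (a) and (b). This gives the assertion on $3$-connected matroids.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: weights}(2)]
Say that $L_1$ lies in no dense edge of dimension at least two, and let $\lambda$ be a weight vector. Replace each $L_j$ with $j\geq2$ by two copies of itself, and split $\lambda_j$ into two positive non-integers. This does not change $[\omega_0]_\lambda$. We keep the notation $A,r,\lambda$ for the new list.

By Lemma \ref{lem: Gale}, it suffices to verify the hypothesis of Lemma \ref{lem: auxiliary}(2) for $A^*$ and $\lambda^*$. For a small $\eta>0$, put $\epsilon_j=1-\eta$ for $j\geq2$, and choose $\epsilon_1$ so that $|\epsilon|=r-n$. Let $W$ be a dense edge of $A^*$. Let $S$ be its index set, and $S^c\neq\emptyset$ the complement.

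If $1\in S$, then
\[
\epsilon_W=\#S-n+\eta\,\#S^c,\qquad\lambda^*_W=\#S-n+\sum_{j\in S^c}\lambda_j,\qquad\dim W=\#S-n+\operatorname{rk}_M(S^c).
\]
So $\epsilon_W<\min(\lambda^*_W,\dim W)$ when $\eta$ is small.

Suppose that $1\notin S$. If $\#S\geq2$, then $S$ is a flat of $M^*$ and a union of circuits of $M^*$. Then $S^c$ is a proper flat of $M$ and a union of circuits of $M$. A circuit in $S^c$ containing $1$ spans a dense edge of $A$ of dimension at least two, contrary to the hypothesis. So $S=\{j\}$. Then $\epsilon_W<1$, and $W$ is not resonant because $\lambda^*_j\notin\ZZ$. This completes the proof.
\end{proof}

\end{document}
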